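\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}

\begin{document}

\title[The fractional Poisson process as a time change]{\bf The fractional Poisson process as a time change: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fractional Poisson process counts renewals separated by Mittag-Leffler waiting times. Meerschaert, Nane and Vellaisamy proved that it can also be obtained by running an ordinary Poisson process on the clock of an independent inverse stable subordinator. This paper gives a short, self-contained proof of their theorem. The jump times are read off from the definition of the inverse, and the joint law of the waiting times is computed directly in the time domain. The same argument gives the renewal property for every nonzero subordinator, strictly increasing or not.
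\end{abstract}

\maketitle

\section{Introduction}

The fractional Poisson process (FPP) is a heavy tailed relative of the Poisson process, developed in the work of Repin and Saichev \cite{RS00}, Laskin \cite{Laskin03}, Mainardi et al.\ \cite{MGS04}, and Beghin and Orsingher \cite{BO09}. Given $0<\beta<1$ and $\lambda>0$, it is the renewal process
\[
N_\beta(t)=\max\{n\geq 0: J_1+\cdots+J_n\leq t\}
\]
whose IID waiting times have the Mittag-Leffler distribution
\begin{equation}\label{ML}
\P(J_n>t)=E_\beta(-\lambda t^\beta),\qquad
E_\beta(z)=\sum_{k=0}^\infty\frac{z^k}{\Gamma(1+\beta k)} .
\end{equation}
By Stirling's formula, this series converges absolutely for every $z$.

A second model, natural in fractional diffusion, keeps the Poisson process $N_1(t)$ of rate $\lambda$ and changes its clock. Take an independent standard $\beta$-stable subordinator $D(r)$, with inverse
\begin{equation}\label{inverse}
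E(t)=\inf\{r>0:D(r)>t\} .
\end{equation}
Meerschaert, Nane and Vellaisamy \cite{MNV11} call $N_1(E(t))$ the fractal time Poisson process (FTPP). Their main result \cite[Theorem 2.2]{MNV11} states that the FTPP is an FPP, and \cite[Theorem 4.1]{MNV11} extends the renewal property to all strictly increasing subordinators. In the language of doubly stochastic Poisson processes, that renewal property goes back to Kingman \cite{Kingman} and Grandell \cite{Grandell}; see also Lager{\aa}s \cite{Lageras}.

The proof in \cite{MNV11} locates the jump times by a lemma on inverse paths, and then matches their joint Laplace transforms with those of the FPP. Orsingher, Ricciuti and Toaldo \cite{ORT} treat semi-Markov processes using the same lemma and a similar comparison of transforms. Facciaroni, Ricciuti and Scalas \cite{FRS} outline a more direct route, but they refer to \cite{MNV11} for the details and quote the Mittag-Leffler formula.

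In this paper, we give a complete proof that needs neither the lemma on inverse paths nor any transform of the jump times or of the Mittag-Leffler function. A chain of equivalences finds the jump times, one conditioning shows that the waiting times are IID, and the moments of an exponential variable produce the series \eqref{ML}. The individual ingredients are known, and the remarks after the proof credit them. The contribution is their arrangement into a shorter proof, which uses only the defining properties of the two processes and Fubini's theorem.

\section{Jump times and waiting times}\label{sec2}

Recall that a subordinator $D(r)$ starts at zero, has nondecreasing right-continuous paths, and has stationary independent increments. For the standard $\beta$-stable subordinator,
\begin{equation}\label{stable}
D(r)\stackrel{d}{=}r^{1/\beta}D(1)\qquad\text{and}\qquad \E[e^{-sD(1)}]=e^{-s^\beta} .
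\end{equation}
The first relation is stability and the second fixes the scale; together they are equivalent to the usual formula $\E[e^{-sD(r)}]=e^{-rs^\beta}$. Letting $s\to\infty$ or $r\to\infty$ in that formula shows that, almost surely, $D(1)>0$ and $D$ is unbounded. Hence $E(t)$ is finite for all $t$.

Write $W_1,W_2,\ldots$ for the IID exponential waiting times of $N_1$, which have rate $\lambda$ and are independent of $D$. Put $V_0=0$ and $V_n=W_1+\cdots+W_n$, and define
\[
X_n=D(V_n)-D(V_{n-1}) .
\]
These will turn out to be the waiting times of the FTPP. We begin with the law of $X_1=D(W_1)$.

\begin{lemma}\label{MLlemma}
For all $t\geq 0$ we have $\P(D(W_1)>t)=E_\beta(-\lambda t^\beta)$.
\end{lemma}

\begin{proof}
Let $M=D(1)^{-\beta}$ and $Z=\lambda W_1$, so that $Z$ is a unit exponential variable independent of $M$. Then $Z^\beta M$ is also unit exponential, because
\begin{equation}\label{SS}
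\P(Z^\beta M>x)=\P\big(Z>x^{1/\beta}D(1)\big)=\E\big[e^{-x^{1/\beta}D(1)}\big]=e^{-x}
\end{equation}
for $x\geq 0$. Since $\E[Z^p]=\Gamma(1+p)$, taking $k$th moments gives
\begin{equation}\label{moments}
\Gamma(1+\beta k)\,\E[M^k]=k! .
\end{equation}
By \eqref{stable} and independence, $D(W_1)$ has the law of $W_1^{1/\beta}D(1)$. Therefore
\[
\P(D(W_1)>t)=\P(W_1>t^\beta M)=\E\big[e^{-\lambda t^\beta M}\big]
=\sum_{k=0}^\infty\frac{(-\lambda t^\beta)^k}{\Gamma(1+\beta k)} .
\]
In the last step we expanded the exponential and used \eqref{moments}. Fubini's theorem applies because $M\geq 0$ and the final series converges absolutely.
\end{proof}

\begin{theorem}[Meerschaert, Nane and Vellaisamy]\label{main}
Let $0<\beta<1$. With probability one,
\begin{equation}\label{count}
N_1(E(t))=\max\{n\geq 0:X_1+\cdots+X_n\leq t\}\quad\text{for all $t\geq 0$,}
\end{equation}
and the $X_n$ are IID with the Mittag-Leffler distribution \eqref{ML}. Thus the FTPP is an FPP, with waiting times $X_n$.
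\end{theorem}

\begin{proof}
A monotone path has at most countably many discontinuities, and each $V_n$, $n\geq 1$, has a density and is independent of $D$. So, almost surely, $D$ is continuous at every $V_n$. On this event, for all $n\geq 1$ and $t\geq 0$,
\begin{equation}\label{chain}
\begin{split}
N_1(E(t))\geq n&\iff E(t)\geq V_n\\
&\iff D(r)\leq t\text{ for all }0<r<V_n\iff D(V_n)\leq t ,
\end{split}
\end{equation}
where the middle step is the definition \eqref{inverse}. This proves \eqref{count}.

Given $W_1,\ldots,W_n$, the variables $X_1,\ldots,X_n$ are increments of $D$ over consecutive intervals of lengths $W_1,\ldots,W_n$. Writing $g(w,t)=\P(D(w)>t)$, and using that the $W_i$ are IID, we get
\begin{equation}\label{product}
\P(X_1>t_1,\ldots,X_n>t_n)=\E\Big[\prod_{i=1}^n g(W_i,t_i)\Big]=\prod_{i=1}^n\P(D(W_1)>t_i)
\end{equation}
for all real $t_1,\ldots,t_n$. So the $X_n$ are IID, and they are Mittag-Leffler by Lemma \ref{MLlemma}. Since $E_\beta(0)=1$, they are almost surely positive, and hence they are exactly the times between the jumps in \eqref{count}.
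\end{proof}

\begin{remark}
The idea of evaluating $D$ at the Poisson times and conditioning on $(W_n)$ is taken from \cite{MNV11}. The proof there has four further inputs:
\begin{enumerate}
\item the lemma $D(r-)=\sup\{t>0:E(t)<r\}$, which is proved from the strict monotonicity of $D$ and the continuity of $E$;
\item the absence of fixed discontinuities for a L\'evy process;
\item a quoted formula for the Laplace transform of $E_\beta(-\lambda t^\beta)$, followed by an integration by parts against the Mittag-Leffler density;
\item the joint Laplace transforms of the first $n$ jump times of both processes, written out for $n=2$, and the multivariate uniqueness theorem.
\end{enumerate}
Here the first paragraph of the proof replaces (1) and (2), the moment identity \eqref{moments} replaces (3), and the single line \eqref{product} replaces (4), for every $n$. Working with the increments $X_n$ in place of the jump times is also the approach of \cite[Theorem 3.1]{ORT} and \cite[Section 1.1]{FRS}.
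\end{remark}

\begin{remark}
The statement of Lemma \ref{MLlemma} is due to Pillai \cite{Pillai}. Cahoy, Uchaikin and Woyczynski \cite[Section 3]{CUW} reduce it, as we do, to the formula $\E[e^{-xM}]=E_\beta(-x)$, which they then quote. That formula goes back to Pollard \cite{Pollard}; see also Bingham \cite{Bingham}. The factorization \eqref{SS} is due to Shanbhag and Sreehari \cite{SS77}, and it is a standard way to find the moments of a positive stable law. Including it keeps the proof self-contained. In particular, one need not know beforehand that \eqref{ML} defines a probability distribution.
\end{remark}

\begin{remark}
The probability mass function of the FPP \cite{Laskin03,BO09} comes from the same moments. By \eqref{chain} and \eqref{stable},
\[
\P(N_1(E(t))\geq n)=\P(D(V_n)\leq t)=\P(V_n\leq t^\beta M) ,
\]
so for each fixed $t$ the FTPP is mixed Poisson with mean $\lambda t^\beta M$. Expanding the exponential and using \eqref{moments} yields
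\begin{equation*}
\begin{split}
\P(N_1(E(t))=n)&=\frac{(\lambda t^\beta)^n}{n!}\,\E\big[M^ne^{-\lambda t^\beta M}\big]\\
&=\frac{(\lambda t^\beta)^n}{n!}\sum_{k=0}^\infty\frac{(n+k)!}{k!}\,\frac{(-\lambda t^\beta)^k}{\Gamma(1+\beta(n+k))} .
\end{split}
\end{equation*}
The interchange is valid because $\E[e^{aM}]=E_\beta(a)<\infty$ for every $a>0$.
\end{remark}

\section{General inverse subordinators}

Stability served in Section \ref{sec2} only to make $E(t)$ finite and to identify the law of $X_1$. This section records what the proof gives without it. Let $D(r)$ be any subordinator that is independent of $N_1$ and not identically zero. The strong law of large numbers shows that $D$ is unbounded, so the inverse \eqref{inverse} is again finite. Define $X_n$ as before. The strictly increasing case of the next result is \cite[Theorem 4.1]{MNV11}.

\begin{theorem}\label{general}
The representation \eqref{count} holds with probability one, and the $X_n$ are IID with
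\begin{equation}\label{tail}
\P(X_n>t)=\E[e^{-\lambda E(t)}]\quad\text{for all $t\geq 0$.}
\end{equation}
Thus $N_1(E(t))$ is a renewal process. If $D$ is strictly increasing, then all its waiting times $X_n$ are positive.
\end{theorem}

\begin{proof}
The derivations of \eqref{chain} and \eqref{product} apply without change. Taking $n=1$ in \eqref{chain} gives $\P(X_1>t)=\P(W_1>E(t))$, which equals $\E[e^{-\lambda E(t)}]$ because $W_1$ is exponential and independent of $E(t)$. The last assertion holds because $V_{n-1}<V_n$.
\end{proof}

\begin{remark}
In \cite{MNV11} and \cite{ORT}, formula \eqref{tail} is deduced from the double Laplace transform of the inverse subordinator, found in Meerschaert and Scheffler \cite[Corollary 3.5]{MS08}. Reading \eqref{tail} as the probability of no arrival by time $t$, as in \cite[Section 2.1]{FRS}, makes that result unnecessary. The transform of the waiting time is still available when it is wanted: if $\E[e^{-sD(r)}]=e^{-r\psi_D(s)}$, then
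\[
\E[e^{-sX_1}]=\E[e^{-W_1\psi_D(s)}]=\frac{\lambda}{\lambda+\psi_D(s)} .
\]
\end{remark}

\begin{example}
Compound Poisson subordinators are the case excluded in \cite{MNV11}. Suppose that $D$ has no drift and makes positive jumps at a finite rate $c>0$. Then $E(0)$ is the time of the first jump of $D$, which is exponential with rate $c$, and \eqref{tail} gives $\P(X_n=0)=\lambda/(\lambda+c)$. Hence $N_1(E(t))$ is a renewal process in which several renewals can occur together. They correspond to Poisson times $V_n$ that fall in the same interval of constancy of $D$.
\end{example}

\end{document}
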